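# The average number of steps of the Lasso path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosset and Zhu conjectured that following the Lasso path with $n$ observations takes $O(n)$ steps on average. We settle this for Gaussian regression with $p$ well-conditioned, possibly correlated predictors and bounded signal-to-noise ratio. The conjecture holds if and only if $p/n$ stays away from 1. For a square matrix with independent standard Gaussian entries and an independent response, the expected number of steps is $\frac{\sqrt2}{\pi}n\log n+O(n)$. We also improve the best known smoothed bound, and show that unrestricted signals can force order $n^{3/2}$ steps. The main tool is Bellec's method of conditioning on the fit and the entire subgradient.

## 1. Introduction

For $X=[x_1,\dots,x_p]\in\mathbb R^{n\times p}$ and $y\in\mathbb R^n$, the Lasso path is
$$b(\lambda)=\arg\min_b\ \tfrac12\|y-Xb\|^2+\lambda\|b\|_1,\qquad\lambda>0 .$$
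It is piecewise affine. Let $K$ be its number of kinks. This is the number of steps of the homotopy, or LARS–Lasso, algorithm [8, 13].

### Previous results

Rosset and Zhu [14, §§3.2–3.3] conjectured that the number of steps is $O(n)$ on average, for a family of problems that includes the Lasso. They did not fix a probability model. Their heuristic was that variables leave the active set only $O(1)$ times.

Mairal and Yu [11] showed that the worst case is $(3^p+1)/2$ segments. Donoho and Tsaig [7] proved that paths are short for very sparse noiseless signals and incoherent designs. The gap between practice and the worst case is noted again in [16].

The best general bounds I know for random data come from smoothed analysis. There $n\ge p$, the response $y\ne0$ is fixed, and
$$X=\bar X+\frac{\sigma}{\sqrt n}G,\qquad\|\bar X\|_{\rm op}\le1,\quad0<\sigma\le1,\tag{1.1}$$
where $G$ has independent $N(0,1)$ entries. Li and Singer [10] proved $K=O(n^{1.1}(p/(\epsilon\sigma))^6)$ with probability $1-\epsilon$. Sharma [17, Theorem 5.9] recently proved
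$$\mathbb EK=O\big(np^{5/2}\sigma^{-2}(1+\log(np/\sigma))\big).$$
For a square Gaussian matrix this gives $O(n^{7/2}\log n)$.

### New results

In the **Gaussian model**, the rows of $Z=[y,X]$ are independent $N(0,\Gamma)$ vectors with $I\preceq\Gamma\preceq\kappa I$. The response has index $0$. Write $y=X\beta+\varepsilon$ with $\varepsilon$ independent of $X$, and let $R^2\in[0,1)$ be the fraction of the response variance explained by $X\beta$.

Rescaling $X$ or $y$ does not change $K$. The model therefore covers every Gaussian linear model with bounded design condition number and bounded signal-to-noise ratio. Put
$$\delta=\min\Big\{1,\frac{|n-p|+1}{n}\Big\},\qquad\Lambda=\Lambda(n,p)=1+\log\frac1\delta .$$

**Theorem 1.** In the Gaussian model, for all $n,p\ge1$,
$$c_\kappa\min(n,p)\,\Lambda\ \le\ \mathbb EK\ \le\ C_\kappa\big(\min(n,p)+nR^2\big)\Lambda .$$

So, for fixed $\kappa$ and $n\to\infty$, we have $\mathbb EK=O(n)$ exactly when $p/n$ stays away from 1. This includes arbitrarily large $p$. The two bounds match whenever $p\ge nR^2$.

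**Theorem 2.** Let $p=n$, let $X$ have independent $N(0,1)$ entries, and let $y\neq0$ be independent of $X$. Then
$$\mathbb EK=\frac{\sqrt2}{\pi}\,n\log n+O(n).$$

**Theorem 3.** In the smoothed model (1.1), for an absolute constant $C$,
$$\mathbb EK\le C\,\frac{\sqrt{np}}{\sigma}\sqrt{\frac n{n-p+1}}\,\log\frac{en}\sigma\ \le\ C\,\frac{p\sqrt n}{\sigma}\log\frac{en}{\sigma}.$$

For $n=2p$ this is $O(n\sigma^{-1}\log(en/\sigma))$. The previous bound was $O(n^{7/2}\sigma^{-2}\log(en/\sigma))$.

**Theorem 4.** Let $n=16q$ and $p=4q$ with $q$ large, and let $X$ have independent $N(0,1)$ entries. There are a vector $\beta$ and a positive Gaussian noise level for which $y=X\beta+\varepsilon$ gives $\mathbb EK\ge cn^{3/2}$, with $c>0$ absolute.

Thus some restriction on the signal is necessary in Theorem 1. I do not treat non-Gaussian designs or other losses, and I do not claim that the dependence on $\sigma$ in Theorem 3 is optimal.

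### Method

To analyze approximate cross-validation, Bellec [2] conditions on the fit, the fitted values and the entire penalty subgradient. This freezes the space in which the coefficients respond to perturbations. The inactive optimality inequalities then impose no further restriction. What remains is a Gaussian law tilted by the determinant of the curvature on that space.

We apply this idea along the path, in the parametrization of the square-root Lasso [3]. Here the tilt turns a Wishart law with $n-1$ degrees of freedom into one with $n+1$. This gives the exact conditional law of the speed of the normalized residual (Lemma 7). The strong convexity assumed in [2] fails here, so we derive the law directly.

Rice's formula converts this speed into a number of kinks. Conditioning on all columns but one and counting Gaussian zero crossings is also the starting point of [17].

Constants in $\lesssim$, $\gtrsim$, $\asymp$, $c$ and $C$ depend only on $\kappa$. We write $\varphi,\Phi$ for the standard normal density and distribution function. For an $a\times a'$ matrix, $s_{\min}$ is the smallest of its $\min(a,a')$ singular values.

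## 2. Counting kinks

In all our models $y\ne0$, and $X$ has a density given $y$. Almost surely, any $n$ or fewer columns of $Z$ are linearly independent. The path is then almost surely unique and continuous, with finitely many affine pieces and at most $\min(n,p)$ active variables [18].

Write $S$ for the support of $b$, $s=\operatorname{sign}(b_S)$, $k=|S|$, $m=n-k$ and $r=y-Xb$. The optimality conditions are $X_S^Tr=\lambda s$ and $\|X^Tr\|_\infty\le\lambda$.

A superscript $J$ denotes the problem using only the columns in $J$. The superscript $-j$ means that column $j$ is deleted. Let $\mathcal F_j$ be the $\sigma$-field generated by $y$ and the columns other than $x_j$.

### 2.1 Kinks are crossings

We have $b_j(\lambda)=0$ if and only if $|x_j^Tr^{-j}(\lambda)|\le\lambda$, and then $b=b^{-j}$. Call $\lambda$ a *crossing of $j$* if equality holds.

The curve $r^{-j}/\lambda$ is piecewise affine in $1/\lambda$, starts at $0$, and is $\mathcal F_j$-measurable. Almost surely none of its vertices lies on the hyperplanes $x_j^T\theta=\pm1$. So the crossings are finite in number and transversal, and each is a kink at which $j$ enters or leaves. Away from crossings the sign pattern is locally constant, so there are no other kinks.

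Almost surely no two variables share a crossing. Indeed, a common crossing of $i$ and $j$ is a crossing of $i$ in the problem without $j$. There are finitely many of these, and they are $\mathcal F_j$-measurable.

For small $\lambda$ we have $k=\min(n,p)$. Otherwise, letting $\lambda\to0$ would show that the residual of $y$ on $X_S$ is orthogonal to another column, which has probability zero. Hence, if $K_-$ counts the exits as $\lambda$ decreases,
$$K=\min(n,p)+2K_-.\tag{2.1}$$

### 2.2 The square-root parameter

Set $\rho=\|r\|$, $u=r/\rho$, $z=X^Tu$ and $\alpha=\lambda/\rho$. On each piece,
$$\rho^2=\operatorname{dist}(y,\operatorname{span}X_S)^2+\lambda^2s^T(X_S^TX_S)^{-1}s .$$
So $\rho$ and $\alpha$ are nondecreasing in $\lambda$. On pieces with $k<n$, $\alpha$ is strictly increasing. On pieces with $k=n$, both $\alpha$ and $u$ are constant.

Call $\alpha$ *regular* if some $b$ with $k<n$ satisfies
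$$z_S=\alpha s,\qquad|z_j|<\alpha\quad(j\notin S).\tag{2.2}$$
These are exactly the values taken in the interiors of pieces with $k<n$, so this $b$ is unique. All but finitely many values in the range of $\alpha(\lambda)$ are regular.

From now on, path quantities are functions of $\alpha$, and primes denote derivatives in $\alpha$. **An integrand involving the path of a given problem is taken to be zero when $\alpha$ is not regular for that problem.**

For every $\alpha>0$ define
$$V(\alpha)=\min_b\ \|y-Xb\|+\alpha\|b\|_1 .$$
At a regular $\alpha$, the path point $b$ attains this minimum. In particular $\|b\|_1\le V(\alpha)/\alpha$, and $\|b\|_1$ is at most the $\ell_1$ norm of any least-squares solution.

Let $Q=I-uu^T$, $W=X_S^TQX_S$ and $v=\|u'\|$. We have $u'=-QX_Sb_S'/\rho$, and (2.2) gives $X_S^Tu'=s$. Hence $b_S'=-\rho W^{-1}s$, and
$$u'=QX_SW^{-1}s,\qquad v^2=s^TW^{-1}s,\qquad\rho'=\alpha\rho v^2.\tag{2.3}$$
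Put $\rho_*=\operatorname{dist}(y,\operatorname{span}X)$. Since $\rho$ is monotone, every measurable $F\ge0$ satisfies
$$\int_0^\infty\alpha v^2\rho F(\rho)\,d\alpha\le\int_{\rho_*}^{\|y\|}F(t)\,dt.\tag{2.4}$$
Together with $v\le1/\alpha+\alpha v^2$, this gives
$$\int_{\alpha_1}^{\alpha_2}v\,1_{\{\rho\ge\rho_0\}}\,d\alpha\le\log\frac{\alpha_2}{\alpha_1}+\log_+\frac{\|y\|}{\rho_0}.\tag{2.5}$$

Finally, $W=X_S^TX_S-\alpha^2ss^T$. So $v^2=t/(1-\alpha^2t)$ with $t=s^T(X_S^TX_S)^{-1}s$. If $p\le n$ and $0<D\le s_{\min}(X)/\sqrt p$, then $t\le D^{-2}$, and therefore
$$v\le2/D\qquad\text{for }\alpha\le D/2.\tag{2.6}$$

### 2.3 Rice's formula

Suppose that, given $\mathcal F_j$, the column $x_j$ is $N(\bar x_j,\omega_j^2I)$ with $1\le\omega_j^2\le\kappa$. This holds in the Gaussian model, where $\bar x_j$ is a fixed linear combination of the other columns of $Z$.

Let $f_j(\alpha)=x_j^Tu^{-j}(\alpha)$. Let $\phi_j$ be the sum of its conditional densities at $\alpha$ and $-\alpha$, and put
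$$\pi_j=\mathbb P(|f_j|<\alpha\mid\mathcal F_j),\qquad\bar\pi_j=1-\pi_j .$$
Given $\mathcal F_j$, the process $f_j$ is smooth and Gaussian on each regular interval, with variance $\omega_j^2$. Since $u\perp u'$, the variables $f_j(\alpha)$ and $f_j'(\alpha)$ are conditionally independent.

Crossings are the zeros of $\pm f_j-\alpha$. By Rice's formula [1, Chapter 3], their conditional expected number is
$$\int\sum_\pm(\text{density of }f_j\text{ at }\pm\alpha)\ \mathbb E\big[\,|\pm f_j'-1|\,\big|\,\mathcal F_j\big]\,d\alpha.\tag{2.7}$$
Exits are the upcrossings, for which $|\cdot|$ is replaced by $(\cdot)_+$. Also, shifting a centered Gaussian can only increase its absolute mean. Therefore
$$\mathbb EK_-\le\sum_j\int_0^\infty\mathbb E\big[\phi_j(|f_j'|-1)_+\big]d\alpha,\tag{2.8}$$
$$\mathbb E\,\#\{\text{crossings of }j\}\gtrsim\int_0^\infty\mathbb E[\phi_jv^{-j}]\,d\alpha.\tag{2.9}$$

Let $h(t)=\min(|t|,t^2)$.

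**Lemma 5.**

(a) $\phi_j\lesssim1$, $\ \phi_j\lesssim(1+\alpha)\bar\pi_j$, and $\phi_j^2\lesssim(1+1/\alpha)\pi_j$.

(b) If $\alpha\le1$, then $\bar\pi_j\gtrsim1$ and $\pi_j\lesssim\alpha\phi_j$.

(c) If $\alpha\ge1$, then $\phi_jh(t)\lesssim\alpha\pi_jt^2+e^{-\alpha^2/4}\bar\pi_j$ for all real $t$.

*Proof.* Put $x=(|\bar x_j^Tu^{-j}|-\alpha)/\omega_j$, so that $x\ge-\alpha$. Then
$$\phi_j\asymp\varphi(x),\qquad\bar\pi_j\ge\Phi(x)\gtrsim\frac{\varphi(x)}{1+\alpha},\qquad\pi_j=\int_x^{x+2\alpha/\omega_j}\varphi .$$
For $0\le t\le1/(1+x_+)$ we have $\varphi(x+t)\ge e^{-3/2}\varphi(x)$. Hence
$$\phi_j\lesssim(1/\alpha+1+x_+)\pi_j .$$
Since $(1+x_+)\varphi(x)$ is bounded, (a) follows.

In (b), $x\ge-1$. So $\Phi(x)\gtrsim1$, and $\varphi\le e^{1/2}\varphi(x)$ on $[x,\infty)$.

In (c), if $x\le\alpha$ then $\phi_j\lesssim\alpha\pi_j$. If $x>\alpha$, then $\bar\pi_j\ge1/2$ and
$$\phi_j|t|\le\phi_jt^2/x+x\phi_j\lesssim\pi_jt^2+e^{-x^2/4}.\qquad\square$$

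### 2.4 Removing the leave-one-out superscript

The value $\alpha$ is regular with $j\notin S$ exactly when it is regular for the problem without $j$ and $|f_j|<\alpha$. The two paths then agree near $\alpha$. So any nonnegative function $w_j$ of $(b,u,u')$ satisfies
$$\mathbb E[\pi_jw_j^{-j}]=\mathbb E[1_{\{j\notin S\}}w_j].\tag{2.10}$$

For $\bar\pi_j$ we use the sampling argument of Clarkson and Shor [6].

**Lemma 6.** Let $J$ contain each index independently with probability $n/(n+1)$, independently of the data. For every nonnegative function $w$ of $b$,
$$\sum_j\mathbb E[\bar\pi_jw^{-j}]\le e(n+1)\,\mathbb E[w^J].$$

*Proof.* Fix the data. Consider the indices $j$ such that $\alpha$ is regular without $j$ and $|f_j|\ge\alpha$. For each of them, the event $\{j\notin J,\ S^{-j}\subseteq J\}$ has probability at least $1/(e(n+1))$.

On this event $\alpha$ is regular for $J$ and $b^J=b^{-j}$. Moreover, $j$ is the only index $i\in\{1,\dots,p\}\setminus S^J$ with $|x_i^Tu^J|\ge\alpha$. So the events are disjoint. Sum over them and average over the data. $\square$

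## 3. Conditioning on the fit and the subgradient

Sections 3–6 concern the Gaussian model. Every subset of columns gives a Gaussian model with the same $\kappa$.

Fix $\alpha>0$ and work on the event that it is regular. Put $T=\{0\}\cup S$ and $\tilde s=(\|b\|_1,s)\in\mathbb R^T$. Define the following functions of $b$:
$$A=\tilde s^T\Gamma_{TT}^{-1}\tilde s,\qquad d_j=\Gamma_{jT}\Gamma_{TT}^{-1}\tilde s,\qquad\bar v=\sqrt{A/m}.$$
From $I\preceq\Gamma\preceq\kappa I$ and $\Gamma^2\preceq\kappa\Gamma$ we get
$$\kappa^{-1}(k+\|b\|_1^2)\le A\le k+\|b\|_1^2,\qquad\sum_{j\notin S}d_j^2\le\kappa A.\tag{3.1}$$
Also put
$$\zeta=Z^Tu=(\rho+\alpha\|b\|_1,\,z),\qquad\eta=\rho\,(\Gamma^{-1}\zeta)_0 .$$
Since $Z\Gamma^{-1}e_0=(\Gamma^{-1})_{00}\,\varepsilon$, we have $|\eta|\le\rho\|\varepsilon\|$.

**Lemma 7 (conditional law).**

(a) Given $(b,z,\rho)$, the variable $v^2$ has the law of $A/\chi^2_{m+2}$. In particular,
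$$\mathbb E[v^2\mid b,z,\rho]=\bar v^2,\qquad\frac{\bar v}{\sqrt3}\le\sqrt{\frac A{m+2}}\le\mathbb E[v\mid b,z,\rho]\le\bar v .$$

(b) For $j\notin S$ we have $x_j^Tu'=d_j+v\xi_j$. Here $\xi_j$ is, given $(b,z,\rho,v)$, a centered Gaussian of variance at most $\kappa$. The same holds for the problem without column $j$, with $z=X_{-j}^Tu$.

(c) Given $(b,z)$, the density of $\rho$ on $(0,\infty)$ is proportional to $\rho^{m-1}\exp(-\zeta^T\Gamma^{-1}\zeta/2)$. Moreover,
$$\mathbb E[\eta\mid b,z]=m,\qquad\mathbb P(|\eta|\le tm\mid b,z)\le C\sqrt t\quad(t>0).$$

*Proof.* Fix $(S,s)$ with $k<n$, and regard $b$ as a vector in $\mathbb R^k$. The matrix $M=Z_T^TZ_T$ is Wishart, with density proportional to
$$(\det M)^{(m-2)/2}\exp\big(-\tfrac12\operatorname{tr}\Gamma_{TT}^{-1}M\big).$$

*Change of variables.* Let $B=[b,I_k]$. Suppose that $\operatorname{sign}b=s$ and $X_S^Tu=\alpha s$. Since $Qy=QX_Sb$, we have $Z_T=u\zeta_T^T+QX_SB$. Thus
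$$M=\zeta_T\zeta_T^T+B^TWB,\qquad\zeta_T=(\rho+\alpha s^Tb,\ \alpha s).\tag{3.2}$$

Conversely, suppose (3.2) holds for some $W\succ0$, $\rho>0$ and $b$ with signs $s$. Multiplying by the vector $(1,-b)$ gives $\|y-X_Sb\|=\rho$ and $X_S^Tu=\alpha s$. So $b$ minimizes the strictly convex function $\|y-X_Sb\|+\alpha s^Tb$. The map $(W,b,\rho)\mapsto M$ is therefore injective.

In blocks, (3.2) reads
$$M_{SS}=W+\alpha^2ss^T,\quad M_{S0}=M_{SS}b+\alpha\rho s,\quad M_{00}=b^TM_{SS}b+2\alpha\rho s^Tb+\rho^2 .$$
After one row operation, the Jacobian is
$$\det\begin{pmatrix}M_{SS}&\alpha s\\2\alpha\rho s^T&2\rho\end{pmatrix}=2\rho\det W .$$
Also $\det M=\rho^2\det W$, because it equals the Gram determinant of $[r,X_S]$. Hence $(W,b,\rho)$ has density proportional to
$$\rho^{m-1}e^{-\zeta_T^T\Gamma_{TT}^{-1}\zeta_T/2}\ \cdot\ (\det W)^{m/2}e^{-\operatorname{tr}(B\Gamma_{TT}^{-1}B^TW)/2}.\tag{3.3}$$

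*The inactive columns.* Write $X_{S^c}=Z_T\Gamma_{TT}^{-1}\Gamma_{TS^c}+N$. The matrix $N$ is independent of $Z_T$, and its rows are independent centered Gaussians with covariance at most $\kappa I$.

The vectors $u$ and $u'/v$ are orthonormal functions of $Z_T$. So $N^Tu$ and $\xi=N^Tu'/v$ are independent Gaussian vectors, independent of $Z_T$. (If $k=0$, then $v=A=d_j=0$, and (a) and (b) are trivial.) By (2.3), $Z_T^Tu'=B^Ts=\tilde s$. Thus
$$z_{S^c}=\Gamma_{S^cT}\Gamma_{TT}^{-1}\zeta_T+N^Tu,\qquad x_j^Tu'=d_j+v\xi_j .$$
The joint density of $(W,b,\rho,z_{S^c})$ is therefore (3.3) with $\zeta_T^T\Gamma_{TT}^{-1}\zeta_T$ replaced by $\zeta^T\Gamma^{-1}\zeta$.

The remaining conditions in (2.2) restrict only $z_{S^c}$, on which we condition. This proves (b) and the density in (c). For the problem without column $j$, we simply neither restrict nor condition on the $j$th entry of $N^Tu$.

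*The speed.* By (3.3), $W$ is conditionally Wishart with $n+1$ degrees of freedom and scale matrix $(B\Gamma_{TT}^{-1}B^T)^{-1}$. A $k\times k$ Wishart matrix with $\ell$ degrees of freedom and scale $\Psi$ satisfies $s^T\Psi^{-1}s/s^TW^{-1}s\sim\chi^2_{\ell-k+1}$ [12, Theorem 3.2.12]. This gives the law in (a). The moment bounds follow from $\mathbb E[1/\chi^2_{m+2}]=1/m$ and Jensen's inequality.

*The variable $\eta$.* The $\rho$-derivative of $\rho^me^{-\zeta^T\Gamma^{-1}\zeta/2}$ integrates to zero, which gives $\mathbb E[\eta\mid b,z]=m$. The conditional density of $\rho$ is log-concave, and $\eta$ is a quadratic polynomial in $\rho$. For a nonzero quadratic polynomial $P$ of a log-concave variable, the Carbery–Wright inequality [5, Theorem 8] states that $\mathbb P(|P|\le t\,\mathbb E|P|)\le C\sqrt t$. This completes (c). $\square$

## 4. Integrated speed

**Lemma 8.** For $\gamma\in\{\frac14,\frac12,1\}$,
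$$\int_0^\infty\alpha\,\mathbb E[\bar v^2(m/n)^\gamma]\,d\alpha\lesssim1 .$$
Consequently,
$$\int_0^\infty\alpha\,\mathbb EA\,d\alpha\lesssim n,\qquad\int_0^\infty\alpha\,\mathbb Eh(\bar v)\,d\alpha\lesssim1.\tag{4.1}$$

*Proof.* Lemma 7(c) gives $m^\gamma\lesssim\mathbb E[|\eta|^\gamma\mid b,z]$. With Lemma 7(a), this yields
$$\mathbb E[\bar v^2m^\gamma]\lesssim\mathbb E[v^2|\eta|^\gamma]\le\mathbb E[v^2\rho^\gamma\|\varepsilon\|^\gamma].$$
By (2.4), the integral against $\alpha\,d\alpha$ is at most $C\,\mathbb E(\|y\|\|\varepsilon\|)^\gamma\lesssim n^\gamma$.

The first bound in (4.1) is the case $\gamma=1$. By (3.1),
$$\bar v\gtrsim\sqrt{n/m}\qquad\text{when }m<n/2.\tag{4.2}$$
Hence $h(\bar v)\lesssim\bar v^2\sqrt{m/n}$ for every $m$. The second bound is then the case $\gamma=\frac12$. $\square$

For small $\alpha$ we need two standard Gaussian matrix estimates. The first uses the random-vector argument of [15].

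**Lemma 9.** Let $M$ be an $a\times a'$ matrix with $a\ge a'$, whose entries are independent Gaussians with variance 1 and arbitrary means. Put $d=a-a'+1$. Then
$$\big(\mathbb E\,s_{\min}(M)^{-3/4}\big)^{4/3}\le C\sqrt a/d .$$

*Proof.* Let $g\sim N(0,I_{a'})$ be independent of $M$. Let $g_1$ be its component along the bottom right singular vector of $M$. Then
$$\frac{|g_1|}{s_{\min}}\le\big(g^T(M^TM)^{-1}g\big)^{1/2}=\frac{\|g\|}{\Delta},\qquad\Delta=\operatorname{dist}\big(Mg/\|g\|,\ M(g^\perp)\big).$$
Given $g$ and the restriction of $M$ to $g^\perp$, the variable $\Delta$ is the norm of a shifted standard Gaussian in $\mathbb R^d$. It therefore stochastically dominates $\chi_d$.

Take $L^t$ norms with $t=3d/4\ge3/4$. The norm of $g_1$ is at least $c\sqrt d$, that of $\|g\|$ is at most $C\sqrt a$, and that of $1/\chi_d$ is at most $C/\sqrt d$. Since $g_1$ is independent of $M$, the claim follows. $\square$

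Let $X_{[q]}$ denote the first $q$ columns. With $q=\min(p,2n)$, put
$$D=\min\{1,\ s_{\min}(X_{[q]})/\sqrt q\}.$$
In the Gaussian model, $X_{[q]}=G\Sigma^{1/2}$ with $G$ standard Gaussian and $\Sigma\succeq I$. So Lemma 9 and Jensen's inequality give
$$(\mathbb ED^{-3/4})^{4/3}\lesssim1/\delta,\qquad\mathbb E\log(1/D)\le\log(1/\delta)+C.\tag{4.3}$$

**Lemma 10.** For $\delta\le\alpha\le1$ we have $\mathbb EV(\alpha)^2\lesssim\alpha n$. Moreover, there is a least-squares solution whose $\ell_1$ norm $H$ satisfies $\mathbb EH^{2/3}\lesssim(n/\delta)^{1/3}$. If $p<n/2$, then also $\mathbb EH^2\lesssim p$.

*Proof.* For any $1\le q\le p$, write $X_{[q]}=G\Sigma^{1/2}$ and $y=X_{[q]}\beta_q+\varepsilon_q$, with $\varepsilon_q$ independent of $G$. Then $\|\beta_q\|\lesssim1$.

The vector $b_{[q]}=\beta_q+\Sigma^{-1/2}G^+\varepsilon_q$ is a least-squares solution on these columns. Its expected squared residual is at most $\kappa(n-q)_+$. By the Wishart identity used in Lemma 7, $\|G^+\varepsilon_q\|^2$ is the noise variance times a ratio $F=\chi^2_{\min(n,q)}/\chi^2_{|n-q|+1}$ of independent chi-squares. Thus
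$$\|b_{[q]}\|_1^2\lesssim q(1+F).$$
Taking $q=\min(p,2n)$ gives a least-squares solution for the full problem, and both claims about $H$ follow.

For $V$, note that $\alpha n\ge1$, and take $q=(n-\lceil\alpha n\rceil-1)_+\le p$. If $q>0$, then $\mathbb EF\le1/\alpha$, and testing $b_{[q]}$ gives $\mathbb EV^2\lesssim\alpha n$. If $q=0$, then $\alpha\ge1/3$, and $V\le\|y\|$ suffices. $\square$

**Lemma 11.**
$$\int_0^1\alpha^{-1/2}\,\mathbb E\sqrt A\,d\alpha\lesssim\sqrt n\,\Lambda,\qquad\int_0^1\mathbb E\bar v\,d\alpha\lesssim\Lambda .$$

*Proof.* We have $\sqrt A\le\sqrt n+\|b\|_1$. On $[\delta,1]$, Lemma 10 gives $\mathbb E\|b\|_1\lesssim\sqrt{n/\alpha}$. This range contributes $O(\sqrt n\,\Lambda)$.

On $(0,\delta]$ we have $\|b\|_1\le\min(V(\delta)/\alpha,H)$. Hence
$$\mathbb E\int_0^\delta\frac{\|b\|_1}{\sqrt\alpha}\,d\alpha\le4\,\mathbb E\sqrt{V(\delta)H}\le4\big(\mathbb EV(\delta)^2\big)^{1/4}\big(\mathbb EH^{2/3}\big)^{3/4}\lesssim\sqrt n .$$
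This proves the first bound.

When $m\ge n/2$ we have $\bar v\le\sqrt{2A/n}$, so the first bound covers this part of the second. By Lemma 7(a), it remains to bound $\mathbb E\int_0^1v\,1_{\{m<n/2\}}\,d\alpha$.

*Case $p<n$.* By (2.5) and (2.6),
$$\int_0^1v\,d\alpha\le1+\log(2/D)+\log(\|y\|/\rho_*).$$
The expectation is $O(\Lambda)$. This follows from (4.3) and the fact that $\rho_*^2$ is $\chi^2_{n-p}$ times a constant that is at least 1.

*Case $p\ge n$.* Every regular $\alpha$ satisfies $\alpha\ge\|X^Tu\|_\infty\ge D$. Put $\rho_0=nD^4/\|\varepsilon\|$. By (2.5) and (4.3), the part with $\rho\ge\rho_0$ contributes $O(\Lambda)$.

If $\rho<\rho_0$, then $|\eta|\le n\alpha^4$. Lemma 7(c) gives
$$\mathbb P(|\eta|\le n\alpha^4\mid b,z)\lesssim(n\alpha^4/m)^{1/4}.$$
By Lemma 7(a) and (4.2),
$$\mathbb E\big[v\,1_{\{m<n/2,\ |\eta|\le n\alpha^4\}}\big]\lesssim\alpha\,\mathbb E\big[\bar v(n/m)^{1/4}1_{\{m<n/2\}}\big]\lesssim\alpha\,\mathbb E[\bar v^2(m/n)^{1/4}].$$
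By Lemma 8, this has integral $O(1)$. $\square$

## 5. The upper bound in Theorem 1

The factor $\phi_j$ is a function of $(b,z,\rho)$ for the problem without column $j$. Also $(|t+t'|-1)_+\le h(t)+h(t')$. So (2.8) and Lemma 7(a,b) give
$$\mathbb EK_-\lesssim\int_0^\infty\mathcal I(\alpha)\,d\alpha,\qquad\mathcal I(\alpha)=\sum_j\mathbb E\big[\phi_j\{h(\bar v^{-j})+h(d_j^{-j})\}\big].$$
Let $J$ be the random set of Lemma 6.

**The range $\alpha\ge1$.** Apply Lemma 5(a) to the first term and Lemma 5(c) to the second. Then (2.10), (3.1) and Lemma 6 give
$$\mathcal I(\alpha)\lesssim n\alpha\,\mathbb Eh(\bar v^J)+\alpha\,\mathbb EA+ne^{-\alpha^2/4}.$$
By (4.1), applied to each subset of columns, the integral is $O(n)$.

**The range $\alpha\le1$.** By Lemma 5(a,b), $\phi_j\lesssim\bar\pi_j$ and $\phi_j\lesssim\sqrt{\pi_j\bar\pi_j/\alpha}$. So, in the problem without column $j$,
$$\phi_j|d_j|\lesssim\alpha^{-1/2}\Big(\pi_jd_j^2\sqrt{n/A}+\bar\pi_j\sqrt{A/n}\Big).$$
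When $A=0$ we have $d_j=0$, and we omit these terms. Using (2.10), (3.1) and Lemma 6 again,
$$\mathcal I(\alpha)\lesssim n\,\mathbb E\bar v^J+\sqrt{n/\alpha}\,\big(\mathbb E\sqrt A+\mathbb E\sqrt{A^J}\big).$$
By Lemma 11, the integral is at most $Cn\{\Lambda+\mathbb E\Lambda(n,|J|)\}$.

We check that $\mathbb E\Lambda(n,|J|)\lesssim\Lambda$. If $p\le4n$, use
$$\Lambda(n,|J|)\le\Lambda+\log(1+p-|J|),\qquad\mathbb E(p-|J|)\le4 .$$
If $p>4n$, Markov's inequality gives $\mathbb P(|J|<2n)\le2/(n+1)$. Outside this event $\Lambda(n,|J|)=1$, and on it $\Lambda(n,|J|)\le1+\log n$.

With (2.1), we have proved $\mathbb EK\lesssim n\Lambda$ for all $n$ and $p$. This is the claimed bound when $p\ge n/2$.

**The refinement for $p<n/2$.** Now $h(\bar v)\le2A/n$. For $\alpha\le1$, use $\phi_j|d_j|\lesssim\alpha^{-1/2}(1+\pi_jd_j^2)$. For $\alpha>1$, use Lemma 5(c). These give
$$\mathcal I(\alpha)\lesssim\frac1n\sum_j\mathbb EA^{-j}+\begin{cases}\alpha^{-1/2}(p+\mathbb EA),&\alpha\le1,\\ \alpha\,\mathbb EA+pe^{-\alpha^2/4},&\alpha>1.\end{cases}$$
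By Lemma 10, $\mathbb EA\le p+\mathbb EH^2\lesssim p$ for every $\alpha$.

Let $P$ be the projection onto $\operatorname{span}X$. Lemma 7 gives $\mathbb EA\le\mathbb E[v^2\rho\|\varepsilon\|]$. Use (2.4), together with $\|\varepsilon\|\le\rho_*+\|P\varepsilon\|$ and $\|y\|^2=\rho_*^2+\|Py\|^2$, to obtain
$$\int_0^\infty\alpha\,\mathbb EA\,d\alpha\le\mathbb E\big[\|\varepsilon\|(\|y\|-\rho_*)\big]\le\mathbb E\big[\|Py\|^2+\|P\varepsilon\|\|Py\|\big]\lesssim p+nR^2 .$$
Deleting a column does not increase $R^2$, so both bounds also hold for $A^{-j}$. Hence $\mathbb EK\lesssim p+nR^2$. $\square$

## 6. The lower bound in Theorem 1

By (2.1), we may assume that $\delta$ is below a small constant depending on $\kappa$. Then $n\ge1/\delta$ is large and $|n-p|\le\delta n$. Combining (2.9), Lemma 7(a), Lemma 5(b) and (2.10),
$$\mathbb EK\gtrsim\int_0^1\mathbb E[(p-k)\bar v]\,\frac{d\alpha}\alpha.\tag{6.1}$$

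**Lemma 12.** There is $\alpha_0=\alpha_0(\kappa)\in(0,1)$ with the following property. For each $\alpha\in[\delta^{1/5},\alpha_0]$, with probability at least $1/2$, every minimizer defining $V(\alpha)$ satisfies
$$\rho\gtrsim\sqrt{n\alpha},\qquad\|b\|_1\gtrsim\sqrt{n/\alpha}.$$

*Proof.* Write $Z=G\Gamma^{1/2}$. Gordon's theorem [9] states that, for a compact set $\Theta$ of unit vectors and a standard Gaussian vector $g$,
$$\mathbb P\Big(\min_{\theta\in\Theta}\|G\theta\|<\sqrt{n-1}-\mathbb E\max_{\theta\in\Theta}g^T\theta-t\Big)\le e^{-t^2/2}.$$
We apply it with $t=n^{1/4}$ to $n+2$ sets. The total failure probability is at most $1/4$.

The first set is $\{\theta:\|\Gamma^{-1/2}\theta\|_1\le c_1\sqrt n\}$. On it, for every $L>0$,
$$g^T\theta\le Lc_1\sqrt n+\big\|(|\Gamma^{1/2}g|-L)_+\big\|,$$
with the absolute value and positive part taken entrywise. Choose $L$ large and then $c_1$ small, so that the right side has mean at most $\sqrt n/2$. Then $\|G\theta\|\ge\sqrt n/4$ on this set.

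Next let $a$ be the unit vector along $\Gamma^{-1/2}e_0$, and take the sets $\{\theta:(a^T\theta)^2\ge i/n\}$ for $i=0,\dots,n$. Their expected maxima are at most $1+\sqrt{p(1-i/n)}$. Since $p\le(1+\delta)n$ and $1/n\le\delta$, every unit vector $\theta$ then satisfies
$$\|G\theta\|\ge\sqrt n\,\big\{(a^T\theta)^2/2-C\delta^{1/4}\big\}.$$

For any $b$, put $w=(1,-b)$, $\nu=\|\Gamma^{1/2}w\|\ge1$ and $\theta=\Gamma^{1/2}w/\nu$. Then $\rho=\nu\|G\theta\|$ and $a^T\theta\ge1/\nu$. The two estimates give
$$\rho<\sqrt n/4\ \Longrightarrow\ 1+\|b\|_1>c_1\sqrt n\,\nu,\tag{6.2}$$
$$\rho\ge\sqrt n\,\big\{1/(2\nu)-C\nu\delta^{1/4}\big\}.\tag{6.3}$$

By Lemma 10, $V(\alpha)\le C_1\sqrt{n\alpha}$ with probability at least $3/4$. Choose $\alpha_0$ so that $C_1\sqrt{\alpha_0}<1/4$. On the intersection of our events, any minimizer has $\rho\le C_1\sqrt{n\alpha}<\sqrt n/4$. So (6.2) gives
$$\sqrt n\,\nu\lesssim\|b\|_1\le C_1\sqrt{n/\alpha}.$$
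Thus $\nu\lesssim\alpha^{-1/2}$, and $\nu^2\delta^{1/4}\lesssim\delta^{1/20}$ is small.

Now (6.3) gives $\rho\ge\sqrt n/(4\nu)\gtrsim\sqrt{n\alpha}$. It also gives $\nu\ge\sqrt n/(4\rho)\gtrsim\alpha^{-1/2}$, and hence $\|b\|_1\gtrsim\sqrt{n/\alpha}$. $\square$

A minimizer with $\rho>0$ is the Lasso solution at $\lambda=\alpha\rho$. For each data set, only finitely many values taken by $\alpha(\lambda)$ are not regular. By Fubini's theorem, (3.1) and Lemma 12, the event
$$E_\alpha=\{\alpha\text{ is regular},\ A\ge cn/\alpha,\ \rho\ge c\sqrt{n\delta}\}$$
has probability at least $1/2$ for almost every $\alpha\in[\delta^{1/5},\alpha_0]$.

On this range define the measure $d\mu=1_{E_\alpha}\,d\mathbb P\,d\alpha/\alpha$. Its total mass is at least $c\Lambda$. By Lemma 7(a) and (2.4),
$$\int(\alpha\bar v)^2\,d\mu=\int(\alpha v)^2\,d\mu\le\mathbb E\log_+\frac{\|y\|}{c\sqrt{n\delta}}\lesssim\Lambda .$$
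By Markov's inequality, $\alpha\bar v\le C$ on a set of $\mu$-mass at least $c\Lambda/2$.

On that set $m=A/\bar v^2\gtrsim\alpha n\ge\delta^{1/5}n$. Hence $p-k\ge m-\delta n\ge m/2$, and
$$(p-k)\bar v\ge\tfrac12\sqrt{mA}\gtrsim n .$$
Now (6.1) gives $\mathbb EK\gtrsim n\Lambda$. This completes the proof of Theorem 1. $\square$

## 7. Proof of Theorem 2

By rotation invariance and scaling, we may take $y\sim N(0,I)$, so that $\Gamma=I$. Assume $n\ge2$. In this section, all path quantities refer to the problem with $n-1$ columns, for which $\delta=2/n$.

Let $\xi\sim N(0,1)$ be independent of the data. Formula (2.7) gives
$$\mathbb EK=2n\int_0^\infty\varphi(\alpha)\,\mathbb E|v\xi-1|\,d\alpha=2n\sqrt{2/\pi}\int_0^\infty\varphi(\alpha)\,\mathbb Ev\,d\alpha+O(n).$$
The function $|\varphi(\alpha)-\varphi(0)1_{\{\alpha\le1\}}|$ is integrable and at most $\alpha$. Since $\mathbb Ev\le1+\mathbb Eh(\bar v)$, (4.1) yields
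$$\mathbb EK=\frac2\pi\,n\,\mathcal L+O(n),\qquad\mathcal L=\int_0^1\mathbb Ev\,d\alpha .$$
It remains to show that $\mathcal L=2^{-1/2}\log n+O(1)$.

**Upper bound.** Use (2.6) for $\alpha\le D/2$. For larger $\alpha$, use $\sqrt2\,v\le1/(2\alpha)+\alpha v^2$. By (2.4), (4.3) and $\rho_*^2\sim\chi_1^2$,
$$\sqrt2\,\mathcal L\le\sqrt2+\tfrac12\,\mathbb E\log\frac2D+\mathbb E\log\frac{\|y\|}{\rho_*}\le\log n+O(1).$$

**Lower bound.** With fewer than $n$ columns, $\alpha(\lambda)$ takes every positive value. A fixed $\alpha$ corresponds to a crossing with probability zero, so it is almost surely regular.

All coordinates in a set $I$ vanish exactly when $|x_j^Tu^{I^c}|\le\alpha$ for every $j\in I$. This has probability $(2\Phi(\alpha)-1)^{|I|}$. Hence $m-1$ is binomial with parameters $n-1$ and $2\Phi(\alpha)-1$, and
$$\mathbb E[1/m]\le\frac1{n(2\Phi(\alpha)-1)}\lesssim\frac1{n\alpha}\qquad(\alpha\le1).\tag{7.1}$$

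Put $t=\alpha\|b\|_1$, so that $V=\rho+t$ and $\eta=V(V-t)$. Define
$$x=t/V,\qquad\bar V=\mathbb E[V\mid b,z],\qquad\bar x=t/\bar V .$$
By Lemma 7(c), the negative conditional log-density of $\rho$ has second derivative at least 1. The Brascamp–Lieb inequality [4] gives $\operatorname{Var}(V\mid b,z)\le1$. Therefore
$$m=\mathbb E[\eta\mid b,z]\le\bar V^2(1-\bar x)+1 .$$
Since $A\ge\|b\|_1^2$, Lemma 7(a) gives
$$\alpha\,\mathbb E[v\mid b,z]\ge\frac t{\sqrt{m+2}}\ge\frac{\bar x}{\sqrt{1+\epsilon-\bar x}},\qquad\epsilon=\frac3{\bar V^2}.$$

The function $w\mapsto w/\sqrt{1-w}$ is convex on $[0,1)$, and its tangent at $1/2$ is $(3w-\frac12)/\sqrt2$. Applying this at $w=\bar x/(1+\epsilon)$ shows that the right side above is at least $(3\bar x-\frac12)/\sqrt2-2\epsilon$.

We have $|x-\bar x|\le|V-\bar V|/\bar V$, and $\bar V^2\ge m/2$ when $m\ge2$. Hence
$$\sqrt2\,\alpha\,\mathbb E[v\mid b,z]\ge3\,\mathbb E[x\mid b,z]-\tfrac12-C/\sqrt m .$$
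For $m=1$ this holds trivially once $C\ge3$.

Since $V'=\|b\|_1$, we have $x=\alpha V'/V$. Take expectations, integrate against $d\alpha/\alpha$ over $[2/n,1]$, and use (7.1):
$$\sqrt2\,\mathcal L\ge3\,\mathbb E\log\frac{V(1)}{V(2/n)}-\tfrac12\log n-O(1).$$
Lemma 10 gives $\mathbb E\log V(2/n)\le C$. At $\alpha=1$, Lemma 7(c), Jensen's inequality and (7.1) give
$$2\,\mathbb E\log V(1)\ge\mathbb E\log\eta\ge\mathbb E\log m-C\ge\log n-C .$$
Thus $\sqrt2\,\mathcal L\ge\log n-O(1)$. $\square$

## 8. Proof of Theorem 3

If $p=1$ then $K=1$, so assume $p\ge2$. Rescale so that $\|y\|=1$ and $X=\bar X+G$, with $\|\bar X\|_{\rm op}\le L:=\sqrt n/\sigma$. Section 2 applies with $\omega_j=1$ and with $\bar x_j$ the columns of $\bar X$. By Lemma 9, (4.3) holds as well.

Put $\psi(\alpha)=1+\alpha^{-1/2}$. Lemma 5(a) gives $\phi_j\lesssim\psi\sqrt{\pi_j}$. Since $L\ge\sqrt p$, in the problem without column $j$ we have
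$$\phi_j\,\mathbb E\big[|f_j'|\,\big|\,\mathcal F_j\big]\le\phi_j\big(v+|\bar x_j^Tu'|\big)\lesssim\psi\Big(\frac L{\sqrt p}\,v+\frac{\sqrt p}L\,\pi_j\frac{(\bar x_j^Tu')^2}{v}\Big),$$
with $0/0=0$. In the full problem,
$$\sum_{j\notin S}(\bar x_j^Tu')^2\le L^2v^2\,1_{\{k<p\}}.$$
So (2.8) and (2.10) give
$$\mathbb EK_-\lesssim L\sqrt p\ \max_J\ \mathbb E\int_0^\infty\psi\,v^J\,1_{\{k^J<p\}}\,d\alpha,\tag{8.1}$$
where $J$ ranges over the sets that omit at most one column.

Let $\tau_j$ be the smallest singular value of the projection of $X_{-j}$ onto $y^\perp$. For every $b$,
$$\|y-X_{-j}b\|\ge\max\{\tau_j\|b\|,\ 1-\|X\|_{\rm op}\|b\|\}\ge\frac{\tau_j}{2\|X\|_{\rm op}}.$$
So $k^J<p$ implies $\rho^J\ge\rho_0:=\min_j\tau_j/(2\|X\|_{\rm op})$. Also $v^J=0$ for $\alpha>\|X\|_{\rm op}$. By (2.5) and (2.6), the integral in (8.1) is at most $CD^{-1/2}Y$, where
$$Y=1+\log(2\|X\|_{\rm op}/D)+\log(1/\rho_0).$$

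The projected matrices are shifted $(n-1)\times(p-1)$ standard Gaussian matrices, so Lemma 9 applies to them. Hence each of $\|X\|_{\rm op}$, $1/D$ and $\max_j1/\tau_j$ has $\frac34$-moment at most $(eL)^C$. By Markov's inequality, $(\mathbb EY^3)^{1/3}\lesssim\log(eL)$. Hölder's inequality and (4.3) now give
$$\mathbb E[D^{-1/2}Y]\le(\mathbb ED^{-3/4})^{2/3}(\mathbb EY^3)^{1/3}\lesssim\sqrt{\frac n{n-p+1}}\,\log(eL).$$
With (2.1) and (8.1), this proves the first inequality. The second follows from $n\le p(n-p+1)$. $\square$

## 9. Proof of Theorem 4

Take
$$y=\sum_{i\le2q}\epsilon^ix_i+\epsilon^{2q+1}g,$$
where $g\sim N(0,I)$ is independent of $X$. Fix $j>2q$. Then $x_j$ is independent of $\mathcal F_j$, so $\phi_j=2\varphi(\alpha)$. By (2.9), it suffices to prove that the problem without column $j$ satisfies
$$\liminf_{\epsilon\to0}\ \mathbb E\int_0^9v\,d\alpha\gtrsim\sqrt n.\tag{9.1}$$
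Summing over the $2q$ choices of $j$ then proves the theorem for small $\epsilon$.

By the optimality conditions, $r/\lambda=u/\alpha$ is the projection of $y/\lambda$ onto
$$\mathcal P=\{\theta:\|X_{-j}^T\theta\|_\infty\le1\}.$$
For $q\le i\le2q$, let $\theta_i$ be the point of least norm in the face
$$\{\theta\in\mathcal P:\ x_1^T\theta=\dots=x_i^T\theta=1\}.$$
This face is nonempty because the columns are linearly independent.

By optimality, $-\theta_i$ is a linear combination of $x_1,\dots,x_i$ plus a vector in the normal cone of $\mathcal P$ at $\theta_i$. So $\sum_{l\le i}M_lx_l$ projects onto $\theta_i$ once all the $M_l$ are large. Projection is 1-Lipschitz. Hence, at $\lambda=\epsilon^{i+1/2}$, we have $u/\alpha\to\theta_i$ as $\epsilon\to0$.

Let $E$ be the event that all singular values of $X_{-j}$ lie in $[\sqrt n/4,\,2\sqrt n]$. Since $p=n/4$, its probability tends to 1. On $E$ we have $1/8\le\|\theta_i\|\le2$. This is because $\theta_i\in\operatorname{span}X_{-j}$ and $\sqrt q\le\|X_{-j}^T\theta_i\|\le\sqrt p$. Also on $E$,
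$$\|\theta_{i+1}-\theta_i\|\ge\frac{1-x_{i+1}^T\theta_i}{2\sqrt n}.$$
Changing the sign of $x_{i+1}$ preserves $\theta_i$, the event $E$ and the law of $X$. Therefore
$$\mathbb E\big[1_E\|\theta_{i+1}-\theta_i\|\big]\ge\frac{\mathbb P(E)}{2\sqrt n}.$$

Put $\hat\theta_i=\theta_i/\|\theta_i\|$. The faces are nested, so $\|\theta_i\|$ is nondecreasing. On $E$ this gives
$$\sum_{i=q}^{2q-1}\|\theta_{i+1}-\theta_i\|\le2+2\sum_{i=q}^{2q-1}\|\hat\theta_{i+1}-\hat\theta_i\| .$$
The integral in (9.1) is the length of the curve $u$ over $\alpha\le9$. On $E$, its lower limit as $\epsilon\to0$ is at least the last sum. By Fatou's lemma, the left side of (9.1) is at least $\mathbb P(E)\sqrt n/64-1$. $\square$
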